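\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{propa}{Proposition A}

\newcommand{\C}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sp}{Sp}

\title{\'Etaleness of the eigencurve at the critical Eisenstein series
of weight 2, by integration between the cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Majumdar's theorem that, for distinct primes $p$ and
$\ell$, the $p$-adic eigencurve $\C(\ell)$ is smooth and \'etale over the weight
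space at $E_2^{crit_p}$. We show that integration between the two cusps of
$X_0(\ell)$ is injective on the generalized eigenspace of this point, the reason
being that $\log_p\ell\neq0$. No Galois representation is used. The same argument
treats the full and the full cuspidal eigencurves.
\end{abstract}

\tableofcontents

\section{Introduction}

The systems of Hecke eigenvalues of finite slope that occur in overconvergent
$p$-adic modular forms are the points of a rigid analytic curve over the weight
space. This is the eigencurve, constructed by Coleman and Mazur \cite{CM} in tame
level $1$ and by Buzzard \cite{Bu} in general.

At a classical point of non-critical slope, the control theorems of Hida
\cite{Hida} and Coleman \cite{Col96} reduce the \'etaleness of the weight map to a
question about classical forms. Critical Eisenstein series lie outside this range.
In tame level $1$, Bella\"\i che and Chenevier \cite{BC} showed that they are smooth
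points, and that \'etaleness is equivalent to the non-vanishing of a $p$-adic zeta
value. The critical series of weight $2$ and trivial character requires a
nontrivial tame level. For prime tame level, Majumdar \cite{Maj} proved the
following.

\begin{thma}
Let $p$ and $\ell$ be distinct primes. At the point $E_2^{crit_p}$, the $p$-adic
eigencurve $\C(\ell)$ of tame level $\Gamma_0(\ell)$ is smooth, and its map to the
weight space is \'etale.
\end{thma}

The proof in \cite{Maj} studies the Galois pseudocharacter on the eigencurve. It
uses Kisin's theorem on crystalline periods, Poitou--Tate duality, a vanishing
theorem of Soul\'e, the results of \cite{BC} on global and local reducibility
ideals, and the tree of $GL_2$. A second route is due to Bella\"\i che and Dasgupta
\cite[Remark 1.5]{BD}. They deduce from their formula for the critical $p$-adic
$L$-function that the generalized eigenspace is a line. That formula in turn rests
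on the smoothness of the eigencurve, which they obtain by the Galois method
\cite[Theorem 4.6]{BD}.

We prove Theorem A, for all $p$ and $\ell$, as Theorem \ref{etale}. Let $V$ be the
generalized eigenspace of the point in overconvergent forms of weight $2$. It is
enough to show that $\dim V=1$, and this takes three steps.
\begin{enumerate}
\item Each element of $V$, viewed as a differential, has an overconvergent
primitive. Its \emph{period} is the difference of the values of the primitive at
the two cusps.
\item The primitive of the Eisenstein series is a logarithm built from a modular
unit, and its period is $-\frac{p-1}{2p}\log_p\ell\neq0$.
\item An eigenform $F\in V$ of period zero satisfies $F(q)=\ell^2F(q^{\ell^2})$,
and therefore vanishes.
\end{enumerate}
Beyond the basic theory of modular curves and the construction of the eigencurve,
the only result we quote is that Frobenius does not have the eigenvalue $1$ on
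$H^1$ of a smooth affine curve. None of the Galois-theoretic tools above is needed,
nor is a control theorem or a $p$-adic $L$-function. Smoothness follows from
\'etaleness and needs no argument of its own. The proof also gives the next
statement (Corollary \ref{full}), whose smoothness assertion is Proposition A of
\cite{Maj}.

\begin{propa}
The full eigencurve $\C^{full}(\ell)$ and the full cuspidal eigencurve
$\C^{0,full}(\ell)$ are \'etale over the weight space, hence smooth, at
$E_2^{crit_p,ord_\ell}$.
\end{propa}

The closest earlier argument is the \'etaleness criterion of Bella\"\i che and
Chenevier \cite[Proposition 1, \S4.1 and \S6]{BC}. They identify the degree of the
weight map with the dimension of a generalized eigenspace, pass through
$\theta^{k-1}$ to weight $2-k$, and examine a constant term there. We follow that
plan. In our case the companion weight is the trivial one, where $\theta$ has a
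kernel and the $p$-adic zeta function has a pole. Moreover the Hecke algebra has no
operator at $\ell$, so multiplicity one does not follow from $q$-expansions alone.
Our contribution is to use the period in place of the constant term and to settle
both points by step 3.

The three lemmas that we use are versions of known ideas, and we prove each of
them. Lemma \ref{primitive} is the principle behind Coleman integration
\cite{Col85}; the cohomology of the ordinary locus is applied to modular forms in
this way in \cite{Col96,CGJ}. The link between Eisenstein series of weight $0$ and
logarithms of modular units, used in Lemma \ref{period}, underlies Katz's $p$-adic
Kronecker limit formula \cite{Katz76}. Values at the cusps of such primitives also
appear, for Eisenstein series with character, in recent work of Sharifi \cite{Sh}.
Lemma \ref{lower} is a $p$-adic form of a lemma of Atkin and Lehner \cite{AL};
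Mazur \cite[Lemma II.5.9]{Maz} uses a similar statement in his study of the
Eisenstein ideal.

\section{Generalized eigenspace at the critical weight $2$ Eisenstein series}

Throughout, $p\neq\ell$ are primes and $r$ runs over the primes not dividing
$\ell p$. Put $\HH=\Z[(T_r)_r,U_p]$ and $\HH^{full}=\HH[U_\ell]$. Write
$M_k^\dagger$ for the $\Q_p$-space of overconvergent forms of weight $k$ and tame
level $\Gamma_0(\ell)$, and $S_k^\dagger$ for its cuspidal subspace. We first recall
the standard description of these spaces for $k=0,2$; see
\cite{Katz73,KM,Col96}.

The coarse modular curve $X_0(\ell)$ is smooth and proper over $\Z_p$, with
geometrically connected fibres. Let $\bar Z$ be the complement of the supersingular
points in its special fibre, and let $Z$ be the affinoid of points reducing into
$\bar Z$. Both cusps $c_\infty$ and $c_0$ lie in $Z$. Since $\bar Z$ is integral, we
have the \emph{$q$-expansion principle}: the supremum norm of an analytic function
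$f$ on $Z$ equals $\sup_n|a_n(f)|$, where $f(q)=\sum a_n(f)q^n$ is its expansion at
$c_\infty$.

The space $M_0^\dagger$ consists of the functions on $Z$ that extend to a strict
neighbourhood. Through $F\mapsto F(q)\,dq/q$, the space $M_2^\dagger$ consists of
the differentials on such neighbourhoods with at most simple poles at the cusps, and
$S_2^\dagger$ of those without poles. (One defines these spaces by adding an
auxiliary level and taking invariants. In characteristic $0$, invariant functions
and logarithmic differentials are those of the quotient curve. So elliptic points
and the primes $2$ and $3$ need no separate treatment.) The exterior derivative is
the operator $\theta=q\,\frac{d}{dq}:M_0^\dagger\to S_2^\dagger$, and its kernel is
the constants. In weight $k$ we have
\begin{equation}\label{hecke}
a_n(U_pf)=a_{pn}(f),\qquad a_n(T_rf)=a_{rn}(f)+r^{k-1}a_{n/r}(f),
\end{equation}
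where $a_{n/r}=0$ if $r\nmid n$. Consequently
\begin{equation}\label{twist}
U_p\,\theta=p\,\theta\,U_p,\qquad T_r\,\theta=r\,\theta\,T_r .
\end{equation}

The Atkin--Lehner involution $w:z\mapsto-1/(\ell z)$ preserves $Z$ and exchanges
the cusps. The pullback $w^*$ of functions and differentials commutes with $\theta$
and with $\HH$. Division by the canonical subgroup defines an overconvergent lift
$\phi:Z\to Z$ of Frobenius. It commutes with $w$, sends non-cuspidal points to
non-cuspidal points, and is given at $c_\infty$ by $\phi^*q=q^p$.

Next we recall the Eisenstein series. Put
\[
E_2(q)=-\frac1{24}+\sum_{n\geq1}\sigma_1(n)q^n,\qquad
E_2^{ord_\ell}(q)=E_2(q)-\ell E_2(q^\ell),
\]
\[
E(q)=E_2^{crit_p,ord_\ell}(q)=E_2^{ord_\ell}(q)-E_2^{ord_\ell}(q^p).
\]
The form $E$ is classical of level $\Gamma_0(\ell p)$, so it lies in $M_2^\dagger$.
It has $a_1(E)=1$ and is an eigenform for $\HH$, with system of eigenvalues
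\[
x(T_r)=1+r,\qquad x(U_p)=p.
\]
As in \cite{Maj}, $E_2^{crit_p}$ denotes the point $x$ of $\C(\ell)$. Let
$V\subset M_2^\dagger$ be the generalized eigenspace of $\HH$ for $x$. It is stable
under $w^*$, and it is finite-dimensional because $U_p$ is compact and
$x(U_p)\neq0$.

We need one general fact about curves over finite fields.

\begin{prop}[see \cite{vdP,Ch}]\label{weights}
The Monsky--Washnitzer cohomology $H^1$ of a smooth affine curve over $\F_p$ is
finite-dimensional. The eigenvalues of Frobenius on it are algebraic numbers of
complex absolute value $p^{1/2}$ or $p$. In particular, $1$ is not an eigenvalue.
\end{prop}

The eigenvalues of the first kind come from the complete curve, and those of the
second kind from the residues at the missing points. For $\bar Z$, this cohomology
is by definition the space of overconvergent differentials modulo exact ones,
\[
H=S_2^\dagger/\theta M_0^\dagger ,
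\]
and Frobenius acts on it by $\phi^*$.

\begin{lem}\label{primitive}
Every $F\in V$ equals $\theta f$ for some $f\in M_0^\dagger$.
\end{lem}

\begin{proof}
Choose $m$ with $(U_p-p)^mF=0$. Since $U_p$ preserves constant terms,
$(1-p)^ma_0(F)=0$. The same holds for $w^*F$. So $F$ has no pole at either cusp,
and $F\in S_2^\dagger$.

By \eqref{twist}, $U_p$ acts on $H$. The map $\phi^*$ sends $G(q)\,dq/q$ to
$p\,G(q^p)\,dq/q$, so $U_p\phi^*=p$ and
\[
(U_p-p)\,\phi^*=p\,(1-\phi^*).
\]
The right side is invertible on the finite-dimensional space $H$ by Proposition
\ref{weights}. Hence so is $U_p-p$, and the class of $F$ in $H$ is zero.
\end{proof}

The primitive $f$ is unique up to a constant. We can therefore define the
\emph{period} $\lambda:V\to\Q_p$ by
\[
\lambda(\theta f)=f(c_0)-f(c_\infty)=a_0(w^*f)-a_0(f).
\]
In weight $0$, the operators $U_p$ and $T_r$ multiply constant terms by $1$ and
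$1+r^{-1}$. Together with \eqref{twist}, this gives
\begin{equation}\label{equiv}
\lambda(U_pF)=p\,\lambda(F),\qquad \lambda(T_rF)=(1+r)\,\lambda(F),\qquad
\lambda(w^*F)=-\lambda(F).
\end{equation}

\begin{lem}\label{period}
We have $\lambda(E)=-\dfrac{p-1}{2p}\log_p\ell\neq0$.
\end{lem}

\begin{proof}
The function $u=\Delta(\ell z)/\Delta(z)$ on $X_0(\ell)$ has no zero or pole away
from the cusps. The product expansion of $\Delta$ and the identity
$\Delta(-1/z)=z^{12}\Delta(z)$ give
\[
u(q)\in q^{\ell-1}\bigl(1+q\Z[[q]]\bigr),\qquad
\frac{\theta u}{u}=24\,E_2^{ord_\ell},\qquad w^*u=\ell^{-12}u^{-1}.
\]
Put $v=u^p/\phi^*u$, a meromorphic function on $Z$ with no zero or pole away from
the cusps. Then
\[
v(q)=\frac{u(q)^p}{u(q^p)}\in1+pq\Z[[q]],\qquad
\frac{\theta v}{v}=24p\,E,\qquad w^*v=\ell^{-12(p-1)}v^{-1}.
\]
Thus $v$ is analytic at the cusps too, with $v(c_\infty)=1$ and
$v(c_0)=\ell^{-12(p-1)}$. By the $q$-expansion principle, $|v-1|\leq|p|$ on $Z$, so
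the series $\log v$ converges to an analytic function on $Z$. Its derivative is
$24p\,E$. Hence any primitive of $E$ differs from $\frac1{24p}\log v$ by a constant
on $Z$, and
\[
\lambda(E)=\frac1{24p}\log_p\bigl(\ell^{-12(p-1)}\bigr)=-\frac{p-1}{2p}\log_p\ell .
\]
This is nonzero because $\ell\in\Z_p^\times$ is not a root of unity.
\end{proof}

\begin{lem}\label{lower}
If $f\in M_0^\dagger$ and $f(q)\in\Q_p[[q^\ell]]$, then $f(q)=(w^*f)(q^\ell)$.
\end{lem}

\begin{proof}
We work over $\Q_p(\zeta_\ell)$. Let $X(\ell)$ be the connected modular curve of
full level $\ell$, let $\pi:X(\ell)\to X_0(\ell)$ be induced by $z\mapsto z$, and
let $Z'=\pi^{-1}(Z)$ be its ordinary locus. The curve $X(\ell)$ also has good
reduction with connected special fibre \cite{KM}. So an analytic function on $Z'$ is
determined by its expansion at $\infty$ in $t=q^{1/\ell}$. The group $SL_2(\Z)$ acts
on $X(\ell)$ and preserves $Z'$. Let $\sigma$ and $\tau$ be the automorphisms
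$z\mapsto-1/z$ and $z\mapsto z+1$; then $\tau^*t=\zeta_\ell t$.

Consider the function $g=f\circ w\circ\pi$ on $Z'$. Its expansion is
$(w^*f)(t^\ell)$. The map $w\circ\pi\circ\sigma$ is induced by $z\mapsto z/\ell$, so
the expansion of $g\circ\sigma$ is $f(t)$. Both are power series in $t^\ell$, so $g$
and $g\circ\sigma$ are both invariant under $\tau$. In other words, $g$ is invariant
under
\[
\tau=\begin{pmatrix}1&1\\0&1\end{pmatrix}\quad\text{and}\quad
\sigma\tau\sigma^{-1}=\begin{pmatrix}1&0\\-1&1\end{pmatrix}.
\]
These matrices generate $SL_2(\Z)$. Hence $g\circ\sigma=g$, which says that
$f(t)=(w^*f)(t^\ell)$.
\end{proof}

\begin{thm}\label{line}
The period $\lambda:V\to\Q_p$ is an isomorphism. Hence $V=\Q_p\,E$.
\end{thm}

\begin{proof}
By Lemma \ref{period}, only injectivity remains. Put
\[
N=\{F\in\ker\lambda:\ hF=x(h)F\text{ for all }h\in\HH\}.
\]
By \eqref{equiv}, $\ker\lambda$ is stable under $\HH$ and $w^*$, so $N$ is stable
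under $w^*$. The operators $h-x(h)$ commute and are nilpotent on $\ker\lambda$. They
therefore kill a common nonzero vector if $\ker\lambda\neq0$, and it suffices to
prove that $N=0$.

Let $F\in N$. The form $F-a_1(F)E$ lies in the $x$-eigenspace and has $a_1=0$. By
\eqref{hecke} and induction on $n$, its coefficient $a_n$ vanishes for every $n$
prime to $\ell$. Using Lemma \ref{primitive}, write
\[
F-a_1(F)E=\theta f .
\]
Then $f(q)\in\Q_p[[q^\ell]]$, and Lemma \ref{lower} gives
\begin{equation}\label{old}
f(q)=(w^*f)(q^\ell).
\end{equation}
Comparing constant terms in \eqref{old}, we find $\lambda(\theta f)=0$. Since
$\lambda(F)=0$ and $\lambda(E)\neq0$, it follows that $a_1(F)=0$. So $F=\theta f$,
and applying $\theta$ to \eqref{old} yields
\[
F(q)=\ell\,(w^*F)(q^\ell).
\]
This holds for every element of $N$, in particular for $w^*F$. Combining the two
identities, we get $F(q)=\ell^2F(q^{\ell^2})$. A nonzero series without constant
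term cannot satisfy this, since the two sides would have different orders of
vanishing. Hence $F=0$.
\end{proof}

\noindent{\bf Remark:} We have not used the theorem of Koblitz \cite{Kob} and of
Coleman, Gouv\^ea and Jochnowitz \cite{CGJ} that $E_2$ is not overconvergent. It
follows from Theorem \ref{line}: otherwise $E_2(q)-E_2(q^p)$ would be an element of
$V$ with $a_1=1$ and different from $E$.

\section{The weight map of $\C(\ell)$ is \'etale at $E_2^{crit_p}$}

Theorem \ref{line} concerns a single weight. To pass to the eigencurve we recall
its construction near $x$ \cite{Col97,CM,Bu}. Over a small affinoid neighbourhood
$\Sp R$ of the weight $2$, the families of overconvergent forms of slope at most $1$
form a finite projective $R$-module $P$ with an action of $\HH^{full}$. The fibre of
$P$ at weight $2$ is the part of $M_2^\dagger$ of slope at most $1$. If
$\T\subset\End_R(P)$ is the $R$-algebra generated by $\HH$, then $\Sp\T$ is an open
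neighbourhood of $x$ in $\C(\ell)$, and the weight map is given by $R\to\T$.
Replacing $\HH$ by $\HH^{full}$ gives $\C^{full}(\ell)$. Restricting in addition to
cuspidal families gives $\C^{0,full}(\ell)$.

\begin{thm}\label{etale}
The weight map of $\C(\ell)$ is \'etale at $x=E_2^{crit_p}$, and $\C(\ell)$ is
smooth at $x$.
\end{thm}

\begin{proof}
Let $\Lambda\cong\Q_p[[s]]$ be the completed local ring of $R$ at weight $2$. The
finite $\Lambda$-algebra $\T\otimes_R\Lambda$ acts faithfully on
$P\otimes_R\Lambda$, because $\Lambda$ is flat over $R$. It is a product of local
rings, one of which is the completed local ring $\widehat\OO_x$ of $\C(\ell)$ at
$x$. The corresponding direct summand $P_x$ of $P\otimes_R\Lambda$ is faithful over
$\widehat\OO_x$ and free over $\Lambda$, and $P_x/sP_x=V$. By Theorem \ref{line},
$P_x$ has rank one. So $\widehat\OO_x$ is a $\Lambda$-subalgebra of
$\End_\Lambda(P_x)=\Lambda$, and $\Lambda\to\widehat\OO_x$ is an isomorphism. This
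proves both assertions.
\end{proof}

\begin{cor}\label{full}
The eigencurves $\C^{full}(\ell)$ and $\C^{0,full}(\ell)$ are \'etale over the
weight space, hence smooth, at $E_2^{crit_p,ord_\ell}$.
\end{cor}

\begin{proof}
The operator $U_\ell$ preserves the line $V=\Q_p\,E$, and $V\subset S_2^\dagger$ by
Lemma \ref{primitive}. So the generalized $\HH^{full}$-eigenspace of $E$ is this
line, both in $M_2^\dagger$ and in $S_2^\dagger$. The proof of Theorem \ref{etale}
now applies to both curves.
\end{proof}

\end{document}
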